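\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bbT}{\mathbb T}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\D}{\mathrm d}
\newcommand{\E}{\mathrm e}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Convergence of Ensemble Kalman Filters with\\ Polynomial Chaos Gain to the Bayesian Posterior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a nonlinear Bayesian inverse problem, the ensemble and polynomial chaos Kalman filters in general converge to a limit which is not the posterior.
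We analyze the ensemble filters obtained by expanding the \emph{gain} in a trigonometric chaos basis, with coefficients computed from the ensemble.
These methods use no weights, no resampling and no derivatives of the forward map.
We prove that they converge to the exact posterior at the Monte Carlo rate, with no smallness assumption on the nonlinearity.
For stationary problems with sufficiently decaying parameter dependence, the constants are independent of the number of parameters.
For diffusions on a torus the method is the Galerkin feedback particle filter.
We prove its convergence, with an error constant independent of time, and a central limit theorem.
The analysis also identifies the price of consistency: in the stationary case the unweighted ensemble reproduces the importance sampling estimator to leading order, and in both cases the asymptotic variance can grow exponentially with the number of observed components.
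\end{abstract}

\section{Introduction}

Ensemble Kalman methods \cite{Evensen,CRS} are among the few tools for uncertainty quantification which remain affordable for large models.
To infer an element $u$ of a Hilbert space $\mc X$ from data
\begin{equation}\label{eq:ip}
 z=G(u)+\varepsilon ,
\end{equation}
they move each member of a prior sample by means of a gain computed from that sample.
All members keep the same weight, and $G$ is only evaluated, never differentiated.

Ernst, Sprungk and Starkloff \cite{ESS} determined what such methods compute.
As the ensemble or the polynomial basis grows, the Ensemble Kalman filter (EnKF) and the Polynomial Chaos Kalman filter (PCKF) both converge to the analysis variable $U^a=U+K(z-Z)$, where $K$ is a constant gain; see also \cite{LMT}.
The data enter the law of $U^a$ only through a shift, so refinement does not in general lead to the posterior.
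Later work has bounded the discrepancy for nearly Gaussian or nearly linear models \cite{CHSV,CMSV}, described the laws for which it vanishes \cite{JM}, and controlled the sampling error uniformly in time for linear models \cite{DNR}.
This leaves the question whether a finite ensemble filter of Kalman type can be made to converge to the posterior when the nonlinearity is not small.

At the level of probability laws a remedy has long been known.
The gain must depend on the state and solve a Poisson equation weighted by the current density.
This idea underlies the particle flows of \cite{CX,DHN,Reich11} and the feedback particle filter (FPF) of Yang, Mehta and Meyn \cite{YMM}.
Since the density is unknown, the gain is computed from the ensemble, by a Galerkin method \cite{YLMM} or by kernel methods \cite{TMM,MM}.
The Galerkin method with affine functions returns the constant gain of the EnKF.
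The existing theory covers the mean field equation with exact gain \cite{PRS}, the error of the gain for an independent sample at a fixed time \cite{TMM}, the well-posedness of a kernel version \cite{PS}, and finite ensembles for linear Gaussian models; see the survey \cite{TM}.
To our knowledge, it has not been proved that the interacting ensemble, driven by its own approximate gain, converges to a nonlinear posterior.
Other nonlinear ensemble updates pass through importance weights \cite{Reich13} or fit a transport map at each step \cite{SBM}, and are not considered here.

The obstacle is that the exact gain depends on the pointwise values of the density, so that the linearized particle dynamics appears to lose derivatives.
For a basis of degree $p$, a direct Gronwall argument gives constants which are at least exponential in $p$, and these can outweigh the approximation error.

We overcome this obstacle by using Galerkin orthogonality in the stability estimate, and obtain three results for an ensemble of size $M$.
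For the stationary problem \eqref{eq:ip}, Theorem~\ref{thm:static} gives convergence to the posterior, at rate $M^{-1/2}$ under sufficient decay, with constants independent of the number of parameters.
For the filtering of a diffusion on a torus with arbitrary smooth drift and observation map, Theorem~\ref{thm:fpf} gives convergence of the Galerkin FPF at the same rate, with an error constant independent of time.
Finally, Theorem~\ref{thm:clt} identifies the asymptotic variances.
It has been argued that unweighted filters avoid the curse of dimensionality of particle filters \cite{SKP}.
We find that, once the gain is resolved, the importance weights reappear in the variance.

Several tools are borrowed: the equivalence of empirical and continuous norms on polynomial spaces \cite{CDL}, negative Sobolev norms for empirical measures \cite{FM}, filter stability in Hilbert's projective metric \cite{AZ}, and its use for time-uniform particle estimates \cite{DG}.
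The new ingredients are Step 3 in the proof of Theorem~\ref{thm:static} and the cancellation \eqref{eq:cancel}.

Section~\ref{sec:bayes} introduces the two Bayesian problems and the regularity of their solutions.
Section~\ref{sec:analysis} describes the filters and proves their convergence.
Their sampling error is interpreted in Section~\ref{sec:interp}.
Section~\ref{sec:examples} contains examples and Section~\ref{sec:concl} our conclusions.

\section{Bayesian Inverse Problems and Nonlinear Filtering}\label{sec:bayes}

Let $\bbT^n=(\bbR/2\pi\bbZ)^n$.
Integrals and densities refer to normalized Lebesgue measure, and we identify a density with its measure.
We write $\mu(\psi)=\int\psi\,\D\mu$ and $\Cov_\mu(g,\psi)=\mu(g\psi)-\mu(g)\mu(\psi)$.
The Euclidean or Frobenius norm is $|\cdot|$, the norm of $L^2(\bbT^n)$ is $\|\cdot\|$, and $\|v\|_m=\|(1-\Delta)^{m/2}v\|$ is the norm of $H^m(\bbT^n)$.
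Fourier coefficients with respect to $e_k(x)=\E^{\mathrm i k\cdot x}$, $k\in\bbZ^n$, are denoted by $\hat\psi_k$.

\subsection{The Posterior Measure}\label{sec:posterior}

As for the PCKF, we represent the unknown as $U=\Psi(\xi)$ in terms of basic random variables $\xi=(\xi_1,\dots,\xi_n)$.
We take these to be periodic \cite{KKS}, so that $\Psi:\bbT^n\to\mc X$, and let $\xi$ have density $\pi_0\propto\E^{-\Phi_0}$.
A typical choice is $\Phi_0=0$ and $\Psi(x)=u_0+\sum_j\cos(x_j)u_j$.
In that case trigonometric expansions in $\xi$ are Chebyshev chaos expansions in the coefficients $\cos\xi_j$.
If the noise in \eqref{eq:ip} is independent of $U$ with density proportional to $\E^{-\ell}$, we set
\[
 \Phi(x)=\ell\bigl(z-G(\Psi(x))\bigr),\qquad
 \pi_t\propto \E^{-\Phi_0-t\Phi},\quad 0\le t\le1 .
\]
By Bayes' rule the posterior of $\xi$ is $\pi_1$, and that of $U$ is its image under $\Psi$.

Given $a>0$ and numbers $\beta_j\ge1$, define
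\[
 w_k=\E^{a\sum_j|k_j|}\prod_{j:\,k_j\neq0}\beta_j,\qquad
 \|\psi\|_{\mc A^m}=\sum_{k\in\bbZ^n}(1+|k|)^m\,w_k\,|\hat\psi_k| .
\]
The weights are submultiplicative, so each $\mc A^m$ is a Banach algebra.
Its norm dominates $\|\nabla^i\psi\|_\infty$ for $i\le m$.

\begin{assumption}\label{ass:static}
For some $q\in(0,2)$ and $B<\infty$,
\[
 \sum_{j=1}^n\beta_j^{-q}+\|\Phi_0\|_{\mc A^1}+\|\Phi\|_{\mc A^1}\le B .
\]
\end{assumption}

The bound $B$ need not be small, so the posterior may be multimodal.
In all statements on the stationary problem, constants depend only on $a$, $q$, $B$ and the exponent $\gamma$ introduced later.
In particular they do not depend on $n$.

\begin{lemma}\label{lem:poisson}
Let Assumption~\ref{ass:static} hold.
For $t\in[0,1]$ and $g\in\mc A^0$, the equation
\begin{equation}\label{eq:poisson}
 \Div(\pi_t\nabla\phi)=(g-\pi_t(g))\,\pi_t
\end{equation}
has a unique solution $\phi\in\mc A^2$ with $\int\phi=0$, and $\|\phi\|_{\mc A^2}\le C\|g\|_{\mc A^0}$.
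\end{lemma}

\begin{proof}
Put $V=\Phi_0+t\Phi$.
Equation \eqref{eq:poisson} reads $\Delta\phi-\nabla V\cdot\nabla\phi+c=g$, where integration against $\pi_t$ forces $c=\pi_t(g)$.
We have $\|\nabla V\cdot\nabla\phi\|_{\mc A^0}\le\|V\|_{\mc A^1}\|\phi\|_{\mc A^1}$, and $\mc A^2$ embeds compactly in $\mc A^1$.
The left-hand side is therefore a compact perturbation of the isomorphism $(\phi,c)\mapsto\Delta\phi+c$.
It is injective, because $g=0$ implies $\pi_t(|\nabla\phi|^2)=0$, and hence bijective.

Let $\|g\|_{\mc A^0}=1$.
The equation gives $\|\phi\|_{\mc A^2}\le C_0(1+\|\phi\|_{\mc A^1})$.
On the right, the frequencies $|k|>k_0:=2C_0$ contribute at most half of the left-hand side.
So it suffices to bound $\sum_{|k|\le k_0}w_k|\hat\phi_k|$.

For $A\subset\{1,\dots,n\}$ write $\partial_A=\prod_{j\in A}\partial_j$ and $\beta_A=\prod_{j\in A}\beta_j$.
By the definition of $w_k$,
\begin{equation}\label{eq:mixed}
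 \sum_{|A|=m}\beta_A\|\partial_A\psi\|_\infty\le C_m\|\psi\|_{\mc A^0}.
\end{equation}
Both $\pi_t$ and $h=(g-\pi_t(g))\pi_t$ are bounded in $\mc A^0$, and $\pi_t\ge1/C$.
We apply $\partial_A$ to \eqref{eq:poisson}, test with $\partial_A\phi$ and use $\|\partial_A\phi\|\le\|\nabla\partial_A\phi\|$ to obtain
\[
 \|\nabla\partial_A\phi\|\le C\Bigl(\|\partial_Ah\|_\infty+
 \sum_{A'\subsetneq A}\|\partial_{A\setminus A'}\pi_t\|_\infty\|\nabla\partial_{A'}\phi\|\Bigr).
\]
By \eqref{eq:mixed}, the sums $s_m=\sum_{|A|=m}\beta_A\|\nabla\partial_A\phi\|$ satisfy $s_m\le C_m(1+s_0+\dots+s_{m-1})$.
Each is thus bounded independently of $n$.
If $|k|\le k_0$ and $A$ is the support of $k$, then $|A|\le k_0^2$ and $w_k|\hat\phi_k|\le C\beta_A\|\nabla\partial_A\phi\|$.
At most $(2k_0+1)^{k_0^2}$ such $k$ share a support, which completes the proof.
\end{proof}

Let $\phi_t$ be the solution for $g=\Phi$.
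The difference $\phi_t-\phi_{t'}$ solves \eqref{eq:poisson} with $g=(t-t')\nabla\Phi\cdot\nabla\phi_{t'}$, so $t\mapsto\phi_t$ is Lipschitz in $\mc A^2$.
Moreover
\begin{equation}\label{eq:exact}
 \frac{\D}{\D t}\pi_t(\psi)=-\Cov_{\pi_t}(\Phi,\psi)=\pi_t(\nabla\phi_t\cdot\nabla\psi)
\end{equation}
for smooth $\psi$.
Hence the flow of $\nabla\phi_t$ transports $\pi_0$ to $\pi_t$.

\subsection{The Filtering Distribution}\label{sec:filter}

For sequential data assimilation we consider a state $\xi_t\in\bbT^n$ and observations $Z_t\in\bbR^d$ with
\begin{equation}\label{eq:model}
 \D\xi_t=f(\xi_t)\,\D t+\D W_t,\qquad \D Z_t=G(\xi_t)\,\D t+\D V_t,\qquad Z_0=0 .
\end{equation}

\begin{assumption}\label{ass:dyn}
The maps $f$ and $G$ are smooth, and $\xi_0$ has a smooth positive density $\pi_0$.
The variable $\xi_0$ and the standard Brownian motions $W$ and $V$ are independent.
\end{assumption}

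In statements on this problem, constants may depend on $n$, $f$, $G$ and $\pi_0$, but not on time.
We write $\mc L=\frac12\Delta+f\cdot\nabla$.
The filtration $(\mc F_t)$ is generated by all initial values and noises, including those of the ensemble introduced below.

We recall some standard facts \cite{BC}.
Let $\rho_t=\nu Q_{u,t}$ be the solution of the Zakai equation
\[
 \D\rho=\mc L^*\rho\,\D t+\sum_jG_j\rho\,\D Z^j,\qquad \rho_u=\nu .
\]
Here $Q_{u,t}$ is a positive kernel which depends only on the increments of $Z$ in $[u,t]$.
The normalized measure $F_{u,t}\nu=\rho_t/\rho_t(1)$ solves the Kushner equation
\begin{equation}\label{eq:kushner}
 \D\pi=\mc L^*\pi\,\D t+\sum_j(G_j-\pi(G_j))\,\pi\,\bigl(\D Z^j-\pi(G_j)\,\D t\bigr).
\end{equation}
In this setting $\pi_t$ denotes $F_{0,t}\pi_0$, which is the conditional law of $\xi_t$ given $(Z_u)_{u\le t}$.
The next lemma is a version with moments of the stability argument of \cite{AZ}.

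\begin{lemma}\label{lem:filter}
Let Assumption~\ref{ass:dyn} hold, and let $l\ge0$ and $\sigma>n/2$ be integers.
\begin{enumerate}
\item[(a)] Put $R_t=\|\pi_t\|_{C^l}+\|1/\pi_t\|_\infty$.
Every moment of $\sup_{m\le t\le m+1}R_t$ is bounded uniformly over the integers $m\ge0$.
\item[(b)] For integers $0\le m\le t$ there are random variables $\Theta_{m,t}$ with $\bbE[\Theta_{m,t}^2|\mc F_m]\le C\E^{-c(t-m)}$ such that, for all probability measures $\nu,\nu'$,
\[
 \|F_{m,t}\nu-F_{m,t}\nu'\|_{-\sigma}\le\Theta_{m,t}\|\nu-\nu'\|_{-\sigma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an interval $[u,u+h]$ with $h\le1$, and let $\zeta$ be the supremum of $|Z_t-Z_u|$ on it.
The substitution $\rho_t=\E^{G\cdot(Z_t-Z_u)}v_t$ turns the Zakai equation into
\begin{equation}\label{eq:robust}
 \partial_tv=\tfrac12\Delta v+b\cdot\nabla v+c_0v,
\end{equation}
where each spatial $C^i$ norm of $b$ is $O(1+\zeta)$ and each of $c_0$ is $O(1+\zeta^2)$.
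We claim that the following hold with $\Gamma=C_h\E^{C\zeta^2}$, where $C$ is independent of $h$.
\begin{enumerate}
\item[(i)] For $t$ in the interval, $\rho_u\mapsto\rho_t$ has norm at most $\Gamma$ on $H^\sigma$ and on $H^{-\sigma}$.
For $\rho_u\ge0$ it lowers the minimum, raises the maximum and changes the mass by at most a factor $\Gamma$.
\item[(ii)] At the right endpoint this map has norm at most $\Gamma$ from $H^{-\sigma}$ to $H^\sigma$, and its kernel lies between $1/\Gamma$ and $\Gamma$.
\end{enumerate}
Indeed, for every integer $i$,
\[
 \frac{\D}{\D t}\|v\|_i^2\le-\tfrac12\|\nabla v\|_i^2+C(1+\zeta^2)\|v\|_i^2 .
\]
This inequality, the maximum principle and integration of \eqref{eq:robust} give (i).
Using the inequality on $2\sigma$ subintervals, with a gain of one derivative on each, gives the upper bounds in (ii).
For the lower bound let $T_b$ be the solution operator of \eqref{eq:robust} with $c_0=0$.
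The Girsanov densities for the drifts $b$ and $-b$ have product $\exp(-\int|b|^2\D t)$.
By the Cauchy--Schwarz inequality,
\[
 (T_0\psi)^2\le\E^{h\|b\|_\infty^2}\,T_b\psi\;T_{-b}\psi\qquad(\psi\ge0).
\]
Since $T_0\psi\ge c_h\int\psi$ and $T_{-b}\psi\le C_h\E^{C\zeta^2}\int\psi$, the claim follows.

As $G$ is bounded, any given moment of $\E^{C\zeta^2}$, conditional on $\mc F_u$, is bounded once $h$ is small.
We compose $1/h$ such intervals, choosing $h$ according to the moment.
Thus (i) and (ii) hold on $[m,m+1]$, and the best constant $\Gamma_m\ge1$ has bounded moments of all orders conditional on $\mc F_m$.
Taking $\sigma>l+n/2$ proves (a).

For $t\le m+1$, (b) follows from (i) with $\Theta_{m,t}=C\Gamma_m^2$.
For larger $t$ we use Hilbert's projective metric $\operatorname{osc}\log(\rho/\rho')$.
By (ii), the distance of the two solutions at time $m+1$ is at most $C\Gamma_m^2\|\nu-\nu'\|_{-\sigma}$.
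Positive kernels do not expand this metric.
By Birkhoff's theorem, a kernel with values in $[1/\Gamma,\Gamma]$ contracts it by the factor $(\Gamma^2-1)/(\Gamma^2+1)$.
Up to a constant, the metric dominates the total variation distance of the normalized measures; see \cite{AZ} for these facts.
Total variation in turn dominates $\|\cdot\|_{-\sigma}$.
The contraction factor of each unit interval has conditional second moment at most $1-c$, and successive conditioning proves (b).
\end{proof}

\section{Analysis of Kalman Filters with Polynomial Chaos Gain}\label{sec:analysis}

\subsection{The Gain}

Let $J\subset\bbZ^n$ be a finite symmetric set containing $0$.
Let $\mc P$ be the space of real trigonometric polynomials with frequencies in $J$, and $P$ the $L^2$-orthogonal projection onto it.
Note that $P$ commutes with derivatives.
Following \cite{YLMM}, we define the gain $K[\mu,g]$ of a probability measure $\mu$ and a function $g$ as the vector field $K\in\nabla\mc P$ with
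\begin{equation}\label{eq:gain}
 \mu(K\cdot\nabla\psi)=\Cov_\mu(g,\psi)\qquad\forall\psi\in\mc P .
\end{equation}
It is well defined if the \emph{Gram form} $\mu(|\nabla\psi|^2)$ is positive definite on $\mc P$ modulo constants.
For an empirical measure $\mu$, \eqref{eq:gain} is a linear system which involves only the values of $g$ at the ensemble members.
If the state space is $\bbR^n$ and $\mc P$ consists of the affine functions, its solution is the constant Kalman gain $\Cov_\mu(x,g)$.

The \emph{residual} is the distribution
\begin{equation}\label{eq:res}
 r=-\Div(\mu K)-(g-\mu(g))\mu,\quad\text{that is,}\quad r(\psi)=\mu(K\cdot\nabla\psi)-\Cov_\mu(g,\psi).
\end{equation}
Equation \eqref{eq:gain} states that $Pr=0$.

\subsection{The Stationary Filter}

For the problem of Section~\ref{sec:posterior} we use the Galerkin form of the particle flows in \cite{DHN,Reich11,MM}.
\begin{enumerate}
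\item \textbf{Initial ensemble:} Draw $X_1(0),\dots,X_M(0)$ independently from $\pi_0$.
\item \textbf{Analysis:} With $\mu_t=\frac1M\sum_i\delta_{X_i(t)}$, solve
\begin{equation}\label{eq:flow}
 \dot X_i=K[\mu_t,-\Phi](X_i),\qquad 0\le t\le1 .
\end{equation}
\item \textbf{Output:} Return the equally weighted ensemble $u_i^a=\Psi(X_i(1))$.
\end{enumerate}
We compare the result with the importance sampling estimator built from the same initial ensemble,
\[
 I_M(\psi)=\frac{\sum_i\E^{-\Phi(X_i(0))}\psi(X_i(0))}{\sum_i\E^{-\Phi(X_i(0))}} .
\]

\begin{theorem}\label{thm:static}
Let Assumption~\ref{ass:static} hold, let $0<\gamma<1/(2q)$, and take $J=\{k:w_k\le M^\gamma\}$.
There is an event $\Omega_M$ of probability at least $1-C\E^{-c(\log M)^2}$ on which \eqref{eq:flow} has a unique solution on $[0,1]$ and
\begin{equation}\label{eq:IS}
 |\mu_1(\psi)-I_M(\psi)|\le CM^{-\gamma}\|\psi\|_{\mc A^1}\qquad\forall\psi\in\mc A^1 .
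\end{equation}
Consequently,
\begin{equation}\label{eq:rms}
 \bbE\bigl[\mathbf 1_{\Omega_M}|\mu_1(\psi)-\pi_1(\psi)|^2\bigr]^{1/2}\le C\bigl(M^{-1/2}+M^{-\gamma}\bigr)\|\psi\|_{\mc A^1}.
\end{equation}
Moreover, there are independent samples $Y_1,\dots,Y_M$ of the posterior $\pi_1$ such that, on $\Omega_M$,
\begin{equation}\label{eq:traj}
 \Bigl(\frac1M\sum_i\operatorname{dist}(X_i(1),Y_i)^2\Bigr)^{1/2}\le C\E^{C\sqrt{\log M}}\bigl(M^{(\gamma q-1)/2}+M^{-\gamma}\bigr).
\end{equation}
All constants are independent of $n$.
If $q<1$, one may take $\gamma>1/2$ and obtains the Monte Carlo rate in \eqref{eq:rms}.
\end{theorem}

\begin{proof}
We may assume that $M$ is large.
Put $D=|J|$ and $p=1+\gamma a^{-1}\log M$.
Then $|k|\le p$ on $J$, and
\[
 D\le M^{\gamma q}\sum_kw_k^{-q}\le M^{\gamma q}\prod_j(1+C\beta_j^{-q})\le CM^{\gamma q}.
\]
For $\psi\in\mc P$ and $v\in\mc A^m$, Fourier expansion gives
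\begin{equation}\label{eq:inverse}
\begin{gathered}
 \|\nabla^{m+1}\psi\|\le p\|\nabla^m\psi\|,\qquad
 \|\nabla^m\psi\|_\infty\le\sqrt D\,\|\nabla^m\psi\|,\\
 \|\nabla^m(v-Pv)\|_\infty\le M^{-\gamma}\|v\|_{\mc A^m}.
\end{gathered}
\end{equation}

\emph{Step 1: A reference ensemble.}
Let $\dot Y_i=\nabla\phi_t(Y_i)$ with $Y_i(0)=X_i(0)$.
By \eqref{eq:exact} the $Y_i(t)$ are independent with law $\pi_t$.
Denote their empirical measure by $\bar\mu_t$, and put $\epsilon_0=M^{-1/2}\log M$.
Let $\Omega_M$ be the event that
\[
 |(\bar\mu_t-\pi_t)(F)|\le\epsilon_0\quad\text{for all }t\in[0,1],\ k,l\in J,\
 F\in\{e_{k-l},\ \Phi e_k,\ p^{-1}\nabla\phi_t\cdot\nabla e_k\}.
\]
The variables $F(Y_i(t))$ are bounded by $C$ and are $Cp$-Lipschitz in $t$.
Hoeffding's inequality and a union bound over $k$, $l$ and a time grid of mesh $1/M$ give the stated probability.
From now on we work on $\Omega_M$.
Put $\epsilon=\sqrt D\,\epsilon_0+M^{-\gamma}$.
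Since $\gamma q<1/2$ and $q<2$, there is $\kappa>0$ with
\begin{equation}\label{eq:small}
 \sqrt D\,\epsilon\le M^{-\kappa}.
\end{equation}

Lift the trajectories to $\bbR^n$ and let $\delta(t)^2=\frac1M\sum_i|X_i-Y_i|^2$.
We work on the maximal interval on which the solution exists and $p^2\sqrt D\,\delta\le1$.
For $\theta\in[0,1]$ let $\mu^\theta$ be the empirical measure of the points $Y_i+\theta(X_i-Y_i)$.
For $\psi\in\mc P$ we have $|(\bar\mu_t-\pi_t)(\psi^2)|\le D\epsilon_0\|\psi\|^2$ and
\[
 \bigl|\mu^\theta(\psi^2)^{1/2}-\bar\mu_t(\psi^2)^{1/2}\bigr|\le\|\nabla\psi\|_\infty\,\delta\le\|\psi\|/p .
\]
As $1/C\le\pi_t\le C$, it follows that
\begin{equation}\label{eq:equiv}
 C^{-1}\|\psi\|^2\le\mu^\theta(\psi^2)\le C\|\psi\|^2\qquad\forall\psi\in\mc P .
\end{equation}
Summing over components gives the same for $\nabla\psi$ and $\nabla^2\psi$.
In particular the Gram form is uniformly positive, also at $t=0$.
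So the interval is nontrivial, and it can end before $t=1$ only if $p^2\sqrt D\,\delta$ reaches $1$.

\emph{Step 2: The error of the gain.}
Let $\psi\in\mc P$ with $\int\psi=0$, so that $\|\psi\|\le\|\nabla\psi\|$.
For every smooth $F$,
\[
 |(\mu_t-\bar\mu_t)(F)|\le\delta\,\sup_\theta\mu^\theta(|\nabla F|^2)^{1/2}.
\]
We apply this to $F=\Phi$, $\psi$, $\Phi\psi$ and $\nabla\phi_t\cdot\nabla\psi$.
Together with \eqref{eq:inverse}, \eqref{eq:equiv} and the definition of $\Omega_M$, this yields
\begin{align}
 |\Cov_{\mu_t}(\Phi,\psi)-\Cov_{\pi_t}(\Phi,\psi)|&\le C(\delta+\epsilon)\|\nabla\psi\|,\label{eq:cov}\\
 |(\mu_t-\pi_t)(\nabla\phi_t\cdot\nabla\psi)|&\le Cp(\delta+\epsilon)\|\nabla\psi\|.\notag
\end{align}
Write the gain in \eqref{eq:flow} as $K=\nabla P\phi_t+\nabla\chi$ with $\chi\in\mc P$ and $\int\chi=0$.
Testing \eqref{eq:gain} and \eqref{eq:exact} with $\chi$ gives
\begin{align*}
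 \mu_t(|\nabla\chi|^2)={}&\Cov_{\pi_t}(\Phi,\chi)-\Cov_{\mu_t}(\Phi,\chi)-(\mu_t-\pi_t)(\nabla\phi_t\cdot\nabla\chi)\\
 &+\mu_t\bigl(\nabla(\phi_t-P\phi_t)\cdot\nabla\chi\bigr).
\end{align*}
Hence
\begin{equation}\label{eq:chi}
 \|\nabla\chi\|\le Cp(\delta+\epsilon),\qquad \|K\|_\infty+\|\nabla^2\chi\|_\infty\le C,
\end{equation}
where the second bound uses \eqref{eq:inverse}, \eqref{eq:small} and $p^2\sqrt D\,\delta\le1$.

\emph{Step 3: Stability.}
Inserting \eqref{eq:chi} directly into \eqref{eq:flow} would give the growth factor $\E^{Cp}=M^C$, which is too large.
Instead we use that $\nabla\chi$ is the gradient of a test function, and that the moments of test functions evolve independently of the gain.
For $\psi\in\mc P$, \eqref{eq:gain} and \eqref{eq:flow} give the exact identity
\[
 \frac{\D}{\D t}\mu_t(\psi)=-\Cov_{\mu_t}(\Phi,\psi).
\]
Put $A=(\delta^2+\epsilon^2)^{1/2}$ and $H(t)=\epsilon+\int_0^tA(u)\,\D u$.
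By \eqref{eq:exact}, \eqref{eq:cov} and the definition of $\Omega_M$,
\begin{equation}\label{eq:mom}
 |(\mu_t-\bar\mu_t)(\psi)|\le CH(t)\|\nabla\psi\|\qquad\forall\psi\in\mc P .
\end{equation}
Taylor's formula, \eqref{eq:chi} and \eqref{eq:mom} imply
\[
 \frac1M\sum_i(X_i-Y_i)\cdot\nabla\chi(X_i)\le(\mu_t-\bar\mu_t)(\chi)+C\delta^2\le CpHA+CA^2 .
\]
The remaining part of $\dot X_i-\dot Y_i$ is $\nabla P\phi_t(X_i)-\nabla\phi_t(Y_i)$, of size at most $C|X_i-Y_i|+CM^{-\gamma}$.
Therefore $\dot A\le CA+CpH$ and $\dot H=A$, and so
\[
 \frac{\D}{\D t}\bigl(A+\sqrt p\,H\bigr)\le C\sqrt p\,\bigl(A+\sqrt p\,H\bigr).
\]
It follows that $\delta\le2\sqrt p\,\E^{C\sqrt p}\epsilon$.
Since $p=O(\log M)$, \eqref{eq:small} shows that $p^2\sqrt D\,\delta\le1/2$.
Thus the solution exists on $[0,1]$, and \eqref{eq:traj} holds with $Y_i=Y_i(1)$.

\emph{Step 4: Duality.}
For $\psi\in\mc A^1$ let $v_t=\E^{-(1-t)\Phi}(\psi-I_M(\psi))$.
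Then $\mu_0(v_0)=0$ and $\|v_t\|_{\mc A^1}\le C\|\psi\|_{\mc A^1}$.
With the residual $r_t$ of the gain in \eqref{eq:flow},
\[
 \frac{\D}{\D t}\mu_t(v_t)=\mu_t(\Phi v_t)+\mu_t(K\cdot\nabla v_t)=\mu_t(\Phi)\,\mu_t(v_t)+r_t(v_t).
\]
By \eqref{eq:inverse} and \eqref{eq:chi}, $|r_t(v_t)|=|r_t(v_t-Pv_t)|\le CM^{-\gamma}\|\psi\|_{\mc A^1}$.
Gronwall's inequality gives \eqref{eq:IS}.
Finally, $I_M(\psi)-\pi_1(\psi)$ is an average of $M$ independent centered variables bounded by $C\|\psi\|_\infty$, divided by a number which is at least $\E^{-B}$.
This proves \eqref{eq:rms}.
\end{proof}

\subsection{The Feedback Particle Filter}

For the model \eqref{eq:model} we take $J=\{k:|k|\le p\}$ with $p\ge1$.
The Galerkin FPF of \cite{YMM,YLMM}, in It\^o form, is as follows.
\begin{enumerate}
\item \textbf{Initial ensemble:} Draw $X_1(0),\dots,X_M(0)$ from $\pi_0$, and take standard Brownian motions $B_1,\dots,B_M$. All of these are independent of each other and of $(\xi_0,W,V)$.
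\item \textbf{Gain:} With $\mu_t=\frac1M\sum_i\delta_{X_i(t)}$, compute $K_j=K[\mu_t,G_j]$ for $j=1,\dots,d$.
\item \textbf{Forecast and analysis:} Solve
\begin{equation}\label{eq:fpf}
\begin{split}
 \D X_i={}&f(X_i)\,\D t+\D B_i+\frac12\sum_j(K_j\cdot\nabla)K_j(X_i)\,\D t\\
 &+\sum_jK_j(X_i)\Bigl(\D Z^j-\frac{G_j(X_i)+\mu_t(G_j)}2\,\D t\Bigr).
\end{split}
\end{equation}
\end{enumerate}
With the constant Kalman gain this would be the ensemble Kalman--Bucy filter.
The coefficients of \eqref{eq:fpf} are smooth wherever the Gram form is positive, so there is a unique solution until this form degenerates.

Let $r_j$ be the residual \eqref{eq:res} of $K_j$.
In It\^o's formula for $\psi(X_i)$, the terms quadratic in $K_j$ combine to $\frac12K_j\cdot\nabla(K_j\cdot\nabla\psi)$.
Averaging over $i$ therefore gives
\begin{equation}\label{eq:emp}
\begin{split}
 \D\mu={}&\mc L^*\mu\,\D t+\sum_j\bigl[(G_j-\mu(G_j))\mu+r_j\bigr]\bigl(\D Z^j-\mu(G_j)\,\D t\bigr)\\
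 &-\frac12\sum_j\Div(K_jr_j)\,\D t+\D N,
\end{split}
\end{equation}
where $\D N(\psi)=\frac1M\sum_i\nabla\psi(X_i)\cdot\D B_i$.
This is the Kushner equation, perturbed by sampling noise and by the residuals.
In an energy estimate the residuals produce two terms of the same differential order as the Laplacian, with coefficients that need not be small.
The next lemma shows that these two terms cancel in a suitably weighted norm.

Fix an even integer $s>n/2+2$ and put $S=(1-\Delta)^{-s/2}$.
Probability measures are bounded in $H^{2-s}$, and $x\mapsto\delta_x$ is twice continuously differentiable in $H^{-s}$.
We shall use
\begin{equation}\label{eq:comm}
 \|S(\alpha v)-\alpha Sv\|_1\le C\|\alpha\|_{C^{2s}}\|Sv\| .
\end{equation}
This holds because $S(\alpha v)-\alpha Sv=S[\alpha,S^{-1}]Sv$, and $[\alpha,S^{-1}]$ is a differential operator of order $s-1$.
Also fix an integer $k\ge8s+1$ and set $l=k+3s$.
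Given $R\ge2$, the notation $x\lesssim y$ means $x\le CR^Cy$, where $C$ may depend on $k$ but not on $R$, $p$, $M$ or time.

\begin{lemma}\label{lem:gain}
There are $\kappa>0$ and $p_0$ such that the following holds for $p\ge p_0$ and $R\le p^\kappa$.
Let $\pi$ be a probability density with $\|\pi\|_{C^l}+\|1/\pi\|_\infty\le R$.
Let $\mu$ be a probability measure such that $e=\mu-\pi$ satisfies $\|e\|_{-s}\le p^{-4s}$.
Then $\mu(|\nabla\psi|^2)\ge\|\nabla\psi\|^2/(2R)$ on $\mc P$.
With $E=Se$ and $\eta=\|E\|+p^{-k}$, each gain $K=K[\mu,G_j]$ and its residual $r$ satisfy
\begin{equation}\label{eq:gainbounds}
 \|K\|_{C^{2s}}\lesssim1,\qquad\|r\|_{-s-1}\lesssim\eta,\qquad\|Sr\|\lesssim\|\nabla E\|+\eta,
\end{equation}
and
\begin{equation}\label{eq:cancel}
 \Bigl|\int\frac{(Sr)^2+(Sr)\,K\cdot\nabla E}{\pi}\Bigr|\lesssim\eta\,(\|\nabla E\|+\eta).
\end{equation}
\end{lemma}

\begin{proof}
Since $H^s$ is an algebra, $|e(|\nabla\psi|^2)|\le Cp^{2s}\|e\|_{-s}\|\nabla\psi\|^2$ for $\psi\in\mc P$.
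This gives the bound on the Gram form.

For $h$ of mean zero, let $Th\in\mc P$ be the mean zero solution of $-P\Div(\pi\nabla Th)=Ph$.
We claim that
\begin{equation}\label{eq:T}
 \|Th\|_{m+1}\lesssim\|h\|_{m-1}\qquad\text{for integers }|m|\le l .
\end{equation}
For $m=0$ this is coercivity.
For $m>0$ it follows by induction, on differentiating the equation $m$ times and testing with the same derivative of $Th$, which lies in $\mc P$.
For $m<0$ it follows by duality, because $T$ is symmetric.

Write $g=G_j$.
The same argument without $P$ shows that the mean zero solution of $-\Div(\pi\nabla\phi)=(g-\pi(g))\pi$ satisfies $\|\phi\|_{l+1}\lesssim1$.
Hence $\|\nabla P\phi\|_{C^{2s}}\lesssim1$ and $\|\nabla(\phi-P\phi)\|\lesssim p^{-k}$.
With $K=\nabla P\phi+\nabla\chi$ and $\int\chi=0$, we have
\begin{equation}\label{eq:rsplit}
 r=-\Div(eK)-\Div(\pi\nabla\chi)+b,
\end{equation}
where
\[
 b=\Div\bigl(\pi\nabla(\phi-P\phi)\bigr)-(g-\mu(g))e+e(g)\pi,\qquad\|b\|_{-s}\lesssim\eta .
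\]
From $Pr=0$ we get $\chi=T(\Div(eK)-b)$.
By \eqref{eq:T},
\[
 \|\nabla\chi\|_{-s}\lesssim\eta+\|e\|_{-s}\|\nabla\chi\|_s\lesssim\eta+p^{-2s}\|\nabla\chi\|_{-s}.
\]
For small $\kappa$ the last term can be absorbed, so $\|\nabla\chi\|_{-s}\lesssim\eta$.
Then
\[
 \|\nabla\chi\|_{C^{2s}}\le C\|\nabla\chi\|_{3s-1}\lesssim p^{4s-1}\eta\lesssim1 .
\]
This and \eqref{eq:rsplit} prove the first two bounds in \eqref{eq:gainbounds}.

Now apply $S$ to \eqref{eq:rsplit} and use \eqref{eq:comm}:
\[
 Sr+K\cdot\nabla E=-\pi\,\Delta S\chi+b',\qquad\|b'\|\lesssim\eta .
\]
Multiply by $Sr/\pi$ and integrate.
The weight removes the factor $\pi$ from the first term on the right, and
\[
 \int Sr\;\Delta S\chi=0,
\]
because $\Delta S\chi\in\mc P$ and $PSr=0$.
The integral in \eqref{eq:cancel} is therefore equal to $\int b'\,Sr/\pi$.
By the Cauchy--Schwarz inequality, this identity gives first the bound on $\|Sr\|$ and then \eqref{eq:cancel}.
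\end{proof}

\begin{theorem}\label{thm:fpf}
Let Assumption~\ref{ass:dyn} hold and let $s>n/2+2$ be an even integer.
For every $k$ there is a constant $C$ with the following property.
For all $M$ and $p$ there is a stopping time $\tau$ such that \eqref{eq:fpf} has a unique solution on $[0,\tau)$,
\begin{equation}\label{eq:main}
 \sup_{t\ge0}\ \bbE\bigl[\mathbf 1_{\{t<\tau\}}\|\mu_t-\pi_t\|_{-s-3}^2\bigr]\le C\bigl(M^{-1}+p^{-k}\bigr),
\end{equation}
and
\begin{equation}\label{eq:life}
 \bbP(\tau\le T)\le C(1+T)\bigl(p^{8s+1}M^{-1}+p^{-k}\bigr)\qquad\forall T\ge0 .
\end{equation}
\end{theorem}

In particular, given $\theta>0$, take $p=M^\gamma$ with $\gamma>0$ small enough.
With probability tending to one the filter then exists up to time $M^{1-\theta}$.
On this event its root mean square error is at most $CM^{-1/2}$ at each such time.

\begin{proof}
We may assume that $k\ge8s+1$ is an integer.
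We may also assume that $p$ is large, since otherwise $\tau=0$ will do.
Let $R=p^\kappa$, where $\kappa$ is so small that Lemma~\ref{lem:gain} applies and each of the finitely many factors $CR^C$ below is at most $p^{1/2}$.
With $e=\mu-\pi$ and $R_t$ from Lemma~\ref{lem:filter}, define
\[
 \tau=\inf\{t\ge0:\ R_t\ge R\ \text{ or }\ \|e_t\|_{-s}\ge p^{-4s}\}.
\]
By Lemma~\ref{lem:gain} the Gram form is uniformly positive before $\tau$, so the solution exists up to that time.
The quantities
\[
 \mathsf a=\sup_t\bbE\bigl[\mathbf 1_{\{t<\tau\}}\|e_t\|_{-s}^2\bigr],\qquad
 \mathsf b=\sup_t\bbE\bigl[\mathbf 1_{\{t<\tau\}}\|e_t\|_{-s-3}^2\bigr]
\]
are finite.
We bound each of them in terms of the other and of $\omega=M^{-1}+p^{-2k}$.
Note that $\bbE\|e_0\|_{-s}^2\le C/M$, and that the quadratic variation of $N$ in $H^{-s}$ grows at rate at most $C/M$.

Subtracting \eqref{eq:kushner} from \eqref{eq:emp} gives
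\begin{equation}\label{eq:err}
 \D e=\Bigl[\mc L^*e+\lambda_0+\sum_j\bigl(\zeta_jr_j-\tfrac12\Div(K_jr_j)\bigr)\Bigr]\D t+\sum_j(r_j+\lambda_j)\,\D V^j+\D N .
\end{equation}
Here $\zeta_j=G_j(\xi_t)-\mu(G_j)$ is a bounded scalar, and
\[
 \lambda_j=(G_j-\mu(G_j))e-e(G_j)\pi,\qquad
 \lambda_0=\sum_j\bigl[\zeta_j\lambda_j-e(G_j)(G_j-\pi(G_j))\pi\bigr].
\]
For $m\in\{s,s+3\}$ and $0\le j\le d$ we have $\|\lambda_j\|_{-m}\le C\|e\|_{-m}$.
This uses only that $\mu$ and $\pi$ are probability measures.

\emph{Step 1: The strong norm.}
Let $E=Se$ and $\mc E=\int E^2/\pi_t$.
Before $\tau$, the drift and diffusion coefficients of $1/\pi_t$ are $\lesssim1$ in the supremum norm, by \eqref{eq:kushner}.
By It\^o's formula, $\mc E$ stopped at $\tau$ is the sum of a martingale and a drift with density
\[
 \mc D=\int\frac{E\,\Delta E}{\pi}+\sum_j\int\frac{(Sr_j)^2-E\,S\Div(K_jr_j)}{\pi}+\mc R .
\]
The term $\mc R$ collects the contributions involving $f$, the $\lambda_j$, the $\zeta_jr_j$, the differential of $1/\pi$, and $N$.
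It satisfies
\begin{equation}\label{eq:rem}
 |\mc R|\lesssim\|E\|\Bigl(\|E\|_1+\sum_j\|Sr_j\|\Bigr)+M^{-1}.
\end{equation}
By \eqref{eq:comm}, $S\Div(K_jr_j)$ differs from $\Div(K_jSr_j)$ by a function of norm $\lesssim\|Sr_j\|$.
Integration by parts now gives
\[
 \mc D=-\int\frac{|\nabla E|^2}{\pi}+\sum_j\int\frac{(Sr_j)^2+(Sr_j)\,K_j\cdot\nabla E}{\pi}+\mc R',
\]
where $\mc R'$ also satisfies \eqref{eq:rem}.
By \eqref{eq:gainbounds}, \eqref{eq:cancel} and Young's inequality,
\[
 \mc D\le-\frac1{2R}\|\nabla E\|^2+CR^C\bigl(\|E\|^2+\omega\bigr).
\]
Splitting the frequencies shows that $\|E\|^2\le\vartheta\|\nabla E\|^2+(1+\vartheta^{-1})^3\|e\|_{-s-3}^2$ for all $\vartheta>0$.
Since $\mc E\le R\|E\|^2$, a suitable choice of $\vartheta$ yields
\begin{equation}\label{eq:drift}
 \mc D\le-\mc E+CR^C\bigl(\|e\|_{-s-3}^2+\omega\bigr)\qquad(t<\tau).
\end{equation}
We take the expectation of $\E^{t\wedge\tau}\mc E_{t\wedge\tau}$ and discard the part where $\tau\le t$.
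This gives
\begin{equation}\label{eq:ab}
 \mathsf a\le p^{1/2}(\mathsf b+\omega).
\end{equation}

\emph{Step 2: The weak norm.}
The residuals contain only frequencies larger than $p$.
Hence, before $\tau$,
\begin{equation}\label{eq:weakres}
 \|r_j\|_{-s-3}+\|\Div(K_jr_j)\|_{-s-3}\lesssim\|r_j\|_{-s-2}\le p^{-1}\|r_j\|_{-s-1}\lesssim p^{-1}\eta .
\end{equation}
For an integer $m$ and $t\in[m,m+1]$, consider the local error $\tilde e_t=\mu_t-F_{m,t}\mu_m$ on the event $\{m<\tau\}$.
It vanishes at $t=m$ and solves \eqref{eq:err} with $F_{m,t}\mu_m$ in place of $\pi$.
We apply It\^o's formula to $\|\tilde e\|_{-s-3}^2$ and use $\langle v,\mc L^*v\rangle_{-s-3}\le C\|v\|_{-s-3}^2$.
By \eqref{eq:weakres} and Gronwall's inequality,
\[
 \bbE\bigl[\mathbf 1_{\{t<\tau\}}\|\tilde e_t\|_{-s-3}^2\bigr]\le CM^{-1}+p^{-3/2}(\mathsf a+\omega).
\]
With $m_*=\lfloor t\rfloor$ we have the decomposition
\[
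 e_t=(\mu_t-F_{m_*,t}\mu_{m_*})+\sum_{m=1}^{m_*}\bigl(F_{m,t}\mu_m-F_{m,t}F_{m-1,m}\mu_{m-1}\bigr)+(F_{0,t}\mu_0-F_{0,t}\pi_0).
\]
In the $m$th term we use $\mathbf 1_{\{t<\tau\}}\le\mathbf 1_{\{m<\tau\}}$, condition on $\mc F_m$, and apply Lemma~\ref{lem:filter}(b).
The last term is treated in the same way.
Minkowski's inequality and summation of a geometric series give
\begin{equation}\label{eq:ba}
 \mathsf b\le CM^{-1}+Cp^{-3/2}(\mathsf a+\omega).
\end{equation}

\emph{Step 3: Conclusion.}
For large $p$, \eqref{eq:ab} and \eqref{eq:ba} imply
\begin{equation}\label{eq:final}
 \mathsf b\le C\omega,\qquad\mathsf a\le Cp^{1/2}\omega,
\end{equation}
which proves \eqref{eq:main}.
By \eqref{eq:drift}, $\bbE\,\mc E_{T\wedge\tau}\lesssim(1+T)\omega$.
On the event $\{\tau\le T,\ R_\tau<R\}$ we have $\mc E_\tau\ge R^{-1}p^{-8s}$.
Its probability is therefore at most $C(1+T)p^{8s+1}\omega$.
Finally, Lemma~\ref{lem:filter}(a) with a moment of order $k/\kappa$ gives $\bbP(\sup_{t\le T}R_t\ge R)\le C(1+T)p^{-k}$.
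Together these bounds prove \eqref{eq:life}.
\end{proof}

The restriction on the time horizon disappears if ensembles are occasionally replaced.

\begin{corollary}\label{cor:restart}
Let $M\ge2$, $p=M^\gamma$ with $0<\gamma<1/(16s+2)$, and $T=\lceil(\log M)^2\rceil$.
Start one FPF from $\pi_0$ at time $0$, and one from the uniform distribution at each time $T,2T,\dots$, and run each for a time $2T$.
Let $\hat\mu_t$ be the empirical measure of the oldest current ensemble, or the uniform distribution if its Gram form has degenerated.
Then
\[
 \sup_{t\ge0}\ \bbE\|\hat\mu_t-\pi_t\|_{-s-3}\le CM^{-1/2}.
\]
\end{corollary}

\begin{proof}
The proofs of Lemma~\ref{lem:filter} and Theorem~\ref{thm:fpf} use the signal only through the boundedness of $G(\xi_t)$.
They therefore apply to each ensemble and the solution of \eqref{eq:kushner} which starts from the same density.
Take $k>1/\gamma$.
The expected distance between the two is at most $CM^{-1/2}+CTp^{8s+1}M^{-1}\le CM^{-1/2}$.
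Each later ensemble is used only after it has run for a time $T$.
By Lemma~\ref{lem:filter}(b), its wrong initial density contributes at most $C\E^{-cT}$.
\end{proof}

\section{Interpretation of the Sampling Error}\label{sec:interp}

Both filters have the posterior as their limit.
We now determine the fluctuations around it, which show what is gained by dispensing with weights.

\begin{theorem}\label{thm:clt}
\begin{enumerate}
\item[(a)] In Theorem~\ref{thm:static} let $q<1$ and $\gamma>1/2$.
For real $\psi\in\mc A^1$, the error $\sqrt M(\mu_1(\psi)-\pi_1(\psi))$ converges in distribution to a centered Gaussian with variance
\begin{equation}\label{eq:varstatic}
 \int\frac{\pi_1^2}{\pi_0}\,(\psi-\pi_1(\psi))^2 .
\end{equation}
\item[(b)] In Theorem~\ref{thm:fpf} let $p=M^\gamma$ with $0<\gamma<1/(8s+1)$.
Fix $t>0$ and a smooth $\psi$, and put
\begin{equation}\label{eq:vardyn}
 h_u=\frac{Q_{u,t}(\psi-\pi_t(\psi))}{\pi_u(Q_{u,t}1)},\qquad
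 \mathsf V=\pi_0(h_0^2)+\int_0^t\pi_u(|\nabla h_u|^2)\,\D u .
\end{equation}
Then $\sqrt M(\mu_t(\psi)-\pi_t(\psi))$ converges in distribution, jointly with $Z$, to $\sqrt{\mathsf V}\,\mc N$, where $\mc N$ is standard normal and independent of $Z$.
\end{enumerate}
In both parts the error may be defined arbitrarily on the event that the filter breaks down.
\end{theorem}

\begin{proof}
Part (a) follows from \eqref{eq:IS}, the central limit theorem for the numerator of $I_M(\psi)-\pi_1(\psi)$, and the law of large numbers for its denominator.

For (b) take $k>1/\gamma$, so that $\bbP(\tau\le t)\to0$.
Put
\[
 \Lambda_u^M=\exp\Bigl(\int_0^u\mu_v(G)\cdot\D Z_v-\frac12\int_0^u|\mu_v(G)|^2\,\D v\Bigr).
\]
By \eqref{eq:main}, $\Lambda^M$ converges in probability, uniformly on $[0,t]$, to the same expression with $\pi$ in place of $\mu$.
That limit is $\Lambda_u=\pi_0(Q_{0,u}1)$.
By \eqref{eq:emp}, the measure $\rho=\Lambda^M\mu$ solves
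\[
 \D\rho=\mc L^*\rho\,\D u+\sum_jG_j\rho\,\D Z^j+\Lambda^M\D N
 +\Lambda^M\sum_j\bigl(r_j\,\D Z^j-\tfrac12\Div(K_jr_j)\,\D u\bigr).
\]
This equation is linear in $\rho$.
Write $\rho=\rho'+\rho''$, where $\rho'$ has initial value $\mu_0$ and forcing $\Lambda^M\D N$, while $\rho''$ has initial value $0$ and the residual forcing.

Stop at $\tau$, and also when $\Lambda^M$ exceeds a fixed large level.
The Gronwall argument of Step 2 above, with \eqref{eq:weakres} and \eqref{eq:final}, bounds the second moment of the stopped $\|\rho_t''\|_{-s-3}$ by $Cp^{-1}M^{-1}$.
Hence $\sqrt M\rho_t''\to0$ in probability.

The substitution leading to \eqref{eq:robust} removes the integral with respect to $Z$ from the equation for $\rho'$.
No covariation term arises, because $N$ is driven by the $B_i$.
These remain Brownian motions in the filtration $\mc G_u=\mc F_u\vee\sigma(Z)$.
Let $\varphi=\psi-\pi_t(\psi)$.
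The function $\E^{G\cdot Z_u}Q_{u,t}\varphi$ solves the adjoint of \eqref{eq:robust}; it is $\mc G_0$-measurable, smooth in space and $C^1$ in time.
Pairing it with $\E^{-G\cdot Z_u}\rho_u'$ and using $\pi_u(Q_{u,t}1)=\Lambda_t/\Lambda_u$ gives, on $\{t<\tau\}$,
\[
 \frac{\sqrt M\,\rho_t'(\varphi)}{\Lambda_t}=\frac1{\sqrt M}\sum_ih_0(X_i(0))
 +\frac1{\sqrt M}\sum_i\int_0^{t\wedge\tau}\frac{\Lambda_u^M}{\Lambda_u}\,\nabla h_u(X_i)\cdot\D B_i .
\]
Given $Z$, the first term is a normalized sum of independent bounded centered variables with variance $\pi_0(h_0^2)$.
The second is the final value of a continuous local $\mc G$-martingale $\mathsf m$.
By \eqref{eq:main}, its bracket converges in probability to the $\mc G_0$-measurable variable $\mathsf V'=\int_0^t\pi_u(|\nabla h_u|^2)\,\D u$.
Stop $\mathsf m$ when its bracket reaches $\mathsf V'+1$ and use the exponential martingale $\exp(\mathrm i\theta\mathsf m+\theta^2\langle\mathsf m\rangle/2)$.
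This shows that $\bbE[\E^{\mathrm i\theta\mathsf m_t}|\mc G_0]\to\E^{-\theta^2\mathsf V'/2}$ in probability.
The first term is $\mc G_0$-measurable, so the characteristic function of the sum, conditional on $Z$, tends to $\E^{-\theta^2\mathsf V/2}$.
Since $\mu_t(\psi)-\pi_t(\psi)=\rho_t(\varphi)/\Lambda_t^M$, the assertion follows.
\end{proof}

Theorem~\ref{thm:clt} has the following consequences.
\begin{itemize}
\item The rate $M^{-1/2}$ cannot be improved for these filters. The approximation of the gain contributes nothing at this order.
\item The variance \eqref{eq:varstatic} is that of importance sampling \cite{APSS}. By \eqref{eq:IS} the two estimators even agree to leading order for almost every initial ensemble in the sense of $\Omega_M$, although the filter never forms a weight.
\item The variance \eqref{eq:vardyn} has one term for the initial sample and one for the model noise. There is no resampling term.
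\item The likelihood of later observations still enters both terms through $Q_{u,t}$. Equal weights alone therefore do not prevent exponential growth of the variance; see Section~\ref{sec:dim}.
\end{itemize}

\section{Examples}\label{sec:examples}

\subsection{A Problem with Vanishing Kalman Gain}

The following is a bounded version of an example in \cite{ESS}.
Let $U=\cos\xi$ with $\xi$ uniform on $\bbT$, let $G(u)=u^2$, and let the noise be Gaussian.
Since $\Cov(U,U^2)=0$, the analysis variable of the EnKF and PCKF has the prior law for every $z$.
Here $\Phi$ is a trigonometric polynomial, so Assumption~\ref{ass:static} holds with $\beta_1=1$ and any $q$.
By Theorem~\ref{thm:static}, a gain with $O(\log M)$ basis functions gives convergence to the posterior at rate $M^{-1/2}$.
This holds for every datum and every fixed noise level.

\subsection{An Elliptic Boundary Value Problem}

Let $v$ solve $-\Div(u\nabla v)=F$ on a bounded domain, with $F\in H^{-1}$ and zero boundary values.
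Let $G(u)$ consist of finitely many bounded linear functionals of $v$, observed with Gaussian noise.
Take $\Phi_0=0$ and $\Psi(x)=u_0+\sum_{j\le n}\cos(x_j)u_j$, with $u_0$ bounded above and below by positive constants.
Assume that $b_j=\|u_j/u_0\|_\infty$ satisfies
\[
 \sum_{j\ge1}b_j<1,\qquad b_j\le Cj^{-\theta}\quad\text{for some }\theta>2 .
\]
Choose $1<\vartheta<\theta-1$ and $\beta_j=1+aj^\vartheta$, with $a$ so small that $\sum_j\E^{2a}\beta_jb_j<1$.
In the energy norm of $u_0$, the Neumann series for $v$ converges in the vector-valued version of $\mc A^0$ with $2a$ in place of $a$.
Hence $G\circ\Psi$ and $\Phi$ are bounded in $\mc A^1$ uniformly in $n$, and Assumption~\ref{ass:static} holds for $1/\vartheta<q<1$.
Theorem~\ref{thm:static} thus gives posterior moments of linear functionals of $u$ and $v$ with error $CM^{-1/2}$, where $C$ does not depend on the length $n$ of the expansion.

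\subsection{Independent Copies}\label{sec:dim}

Let $\xi$ be uniform on $\bbT^n$.
Observe each pair $(\cos\xi_j,\sin\xi_j)$ with standard Gaussian noise, and suppose that the data are $(1,0)$ for every $j$.
Then $\Phi(x)=\sum_j(1-\cos x_j)$.
Assumption~\ref{ass:static} holds for each $n$, but now $B$ grows with $n$.
For $\psi(x)=\sin x_1$, the variance \eqref{eq:varstatic} equals
\[
 \frac{\mathrm I_1(2)}{2\,\mathrm I_0(1)^2}\left(\frac{\mathrm I_0(2)}{\mathrm I_0(1)^2}\right)^{n-1},
 \qquad\frac{\mathrm I_0(2)}{\mathrm I_0(1)^2}\approx1.42,
\]
where $\mathrm I_0$ and $\mathrm I_1$ are modified Bessel functions.
It grows exponentially, although the quantity being estimated does not depend on $n$.

The FPF behaves in the same way.
Take $n$ independent copies of a scalar model \eqref{eq:model} with nonconstant $G$, and a nonconstant $\psi$ depending on $x_1$ only.
Then $h_0(x)=h_0^{(1)}(x_1)\prod_{j\ge2}\varrho_j(x_j)$, where $\varrho_j$ is the density, relative to its prior, of the $j$th initial coordinate given the data up to time $t$.
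The first factor does not vanish identically, by backward uniqueness for the adjoint of \eqref{eq:robust}, a heat equation with bounded lower order coefficients \cite{LM}.
The variables $\pi_0(\varrho_j^2)\ge1$ are independent and identically distributed.
They exceed $1$ with positive probability, because $\bbE[Z_u|\xi_0]=uG(\xi_0)+O(u^2)$ shows that the data depend on the initial state.
Since $\mathsf V\ge\pi_0(h_0^2)$, the law of large numbers gives
\[
 \liminf_{n\to\infty}\frac1n\log\mathsf V>0\qquad\text{almost surely.}
\]
In both examples $M\to\infty$ is taken first.
They do not exclude an advantage of the FPF for a small or localized basis.

\section{Conclusions}\label{sec:concl}

The inconsistency of the EnKF and PCKF found in \cite{ESS} is due to the constant gain.
We have shown that an equally weighted ensemble converges to the posterior at the Monte Carlo rate when its gain is expanded in a growing trigonometric chaos basis.
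This holds for stationary problems, uniformly in the number of parameters, and for the Galerkin feedback particle filter, with an error constant independent of time.
In both proofs, Galerkin orthogonality compensates for the apparent loss of derivatives in the gain.
The same analysis shows that a fully resolved gain brings back the dependence on the likelihood which limits importance sampling.

Our results are restricted to compact parameter spaces and to the continuous-time algorithms.
They do not cover Hermite gains for Gaussian priors, where polynomial vector fields may blow up.
The constants for the filtering problem depend on the dimension, and the exponent of $p$ in \eqref{eq:life} has not been optimized.
Without the restarts of Corollary~\ref{cor:restart}, we control the FPF only for times almost linear in $M$.
Whether a localized basis can keep consistency while removing the exponential variance remains open.

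\end{document}
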